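\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\fdeg}{fdeg}
\def\Res{\mathfrak{R}}
\def\fe{\mathfrak{e}}
\def\fw{\mathfrak{w}}
\def\fo{\mathfrak{o}}
\def\enh{\mathrm{e}}
\def\simc{\mathrm{sc}}
\def\sep{\mathrm{sep}}
\def\rZ{\mathrm{Z}}
\def\rH{\mathrm{H}}
\def\sA{\mathscr{A}}
\def\sB{\mathscr{B}}
\def\sR{\mathscr{R}}
\def\sS{\mathscr{S}}

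\begin{document}

\title[Depth and Weil restriction]{Depth and the enhanced local Langlands correspondence under Weil restriction: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubert and Plymen, with an appendix by Fintzen, showed that an enhanced local Langlands correspondence passes between a reductive group and its Weil restriction, and they computed the effect on depth. We give a simpler proof of both assertions, based on an elementary lemma about fixed points in a product. The field extension need not be Galois.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite separable extension $E/F$ of non-archimedean local fields, of degree $d$ and ramification index $e$. Fix also a connected reductive $E$-group $G$, with Weil restriction $M=\Res_{E/F}G$. The isomorphism $\iota\colon G(E)\to M(F)$ gives a bijection $\iota^*$ between the smooth duals, and Shapiro's lemma gives a bijection $\Sh$ between the sets of $L$-parameters \cite[8.4]{Bor}. So any map $\lambda_G$ in the bottom row of the following square determines a map $\lambda_M$ in the top row.
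\[
\begin{CD}
\Pi(M,F) @>\lambda_M>> \Phi(M,F)\\
@V\iota^*VV @VV\Sh V\\
\Pi(G,E) @>\lambda_G>> \Phi(G,E)
\end{CD}
\]
The map $\Sh$ lifts to a bijection $\Sh^\enh$ of enhanced parameters. In the same way, a bijection $\lambda_G^\enh\colon\Pi(G,E)\to\Phi^\enh(G,E)$ determines $\lambda_M^\enh=(\Sh^\enh)^{-1}\circ\lambda_G^\enh\circ\iota^*$.

The local Langlands correspondence (LLC) preserves depth for inner forms of $\mathrm{GL}_n$ \cite{ABPS} and for tame tori \cite{Yu}. Mishra and Pattanayak \cite{MiPa} found that for $G=\mathrm{GL}_1$ the map $\lambda_M$ changes depth by the Hasse--Herbrand function $\varphi_{E/F}$. (Mishra \cite{Mi} has since proposed a modified depth for tori, which we do not use.) The general result, for Galois $E/F$, is the main theorem of Aubert and Plymen \cite[Theorem 1.1]{AP}.

\begin{thm}\label{main}
With the above notation, the following hold.
\begin{enumerate}
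\item[(i)] $\lambda_M^\enh$ is an enhanced LLC if and only if $\lambda_G^\enh$ is one. In particular, $\lambda_M$ underlies an enhanced LLC if and only if $\lambda_G$ does.
\item[(ii)] Let $\pi\in\Pi(M,F)$, and suppose that $\dep(\lambda_G(\iota^*\pi))=\kappa_\pi\cdot\dep(\iota^*\pi)$. Then
\[
\dep(\lambda_M(\pi))=\varphi_{E/F}(\kappa_\pi\cdot e\cdot\dep(\pi)).
\]
\end{enumerate}
\end{thm}

The purpose of this article is to simplify the proof. The objects attached to $M$ are products whose factors are permuted transitively, and one factor is the corresponding object for $G$. Lemma~\ref{fix} describes the fixed points in such a product. It lets us avoid the three main constructions of \cite{AP}.

In section~\ref{sec:Sh} we read the depth of a parameter from the existence of a fixed point of a ramification group. This replaces the Shapiro isomorphisms for quotients of the Weil group and the limit of cohomology sets.

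In section~\ref{sec:LLC} we prove the theorem. An endoscopic triple is lifted from $G$ to $M$ in the same way as a parameter, so no cocycles with values in the Weyl group are needed. Projection shows that every triple for $M$ is accounted for.

In the appendix we compare the depths of representations. Fintzen \cite[Appendix A]{AP} does this by constructing a Chevalley--Steinberg system for $M$ and by restricting N\'eron models. We observe instead that the root group filtrations are defined by data that $G$ and $M$ share, and that Lang's theorem takes care of the torus.

Several ingredients have antecedents. Lemma~\ref{fix} is Frobenius reciprocity and Mackey's formula for sets. Its linear form is applied to depth in \cite[\S4]{MiPa}, and Dat \cite[\S2.3]{Dat} studies the Shapiro map on normal subgroups. Buildings and parahoric subgroups of Weil restrictions are treated in \cite[\S4]{HR}, \cite[Appendix F]{Kal2} and \cite{KP}. The map $\Sh^\enh$, and its compatibility with cuspidality and formal degrees, are due to Feng, Opdam and Solleveld \cite[Appendix A]{FOS}, from whom \cite{AP} quotes them. For endoscopic data \cite{AP} follows Lemaire and Waldspurger, and for transfer factors it refers to a lemma of Waldspurger on Lie algebras. We prove all of these compatibilities directly.

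\medskip
\textbf{Notation and conventions.}
The letter $H$ denotes a connected reductive group over a non-archimedean local field $K$. We write $\Gamma_K$ and $W_K$ for the Galois and Weil groups, $W'_K=W_K\times\mathrm{SL}_2(\mathbb C)$, and ${}^LH=H^\vee\rtimes W_K$. We abbreviate $\Res_{E/F}$ to $\Res$, and identify $(\Res X)(F)$ with $X(E)$.

Put $I=\Gamma_F/\Gamma_E=W_F/W_E$, with base point $o$. Then \cite[\S5]{Bor}
\[
M_{F^\sep}=\prod_{i\in I}G_i,\qquad M^\vee=\prod_{i\in I}G_i^\vee .
\]
The group $\Gamma_F$ permutes the factors as it permutes $I$. The factors at $o$ are $G_{F^\sep}$ and $G^\vee$, with their actions of $\Gamma_E$. Every projection onto the factor at $o$ is denoted by $\pr$, and so is the resulting homomorphism $M^\vee\rtimes W_E\to{}^LG$.

We use the ramification theory of \cite[Ch.~IV]{Ser}. If $L/F$ is a finite Galois extension containing $E$, then $\varphi_{L/F}=\varphi_{E/F}\circ\varphi_{L/E}$; this defines $\varphi_{E/F}$ when $E/F$ is not Galois. The inverse of $\varphi_{E/F}$ is $\psi_{E/F}$.

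\section{Depth of parameters under the Shapiro map}\label{sec:Sh}

\textsc{Fixed points.}
Let a group $\Omega$ act transitively on a finite set $I$ with base point $o$, and let $\Omega_i$ be the stabilizer of $i$. We say that $\Omega$ \emph{permutes the factors} of $X=\prod_{i\in I}X_i$ if it acts on $\bigsqcup_i X_i$ with $\omega X_i=X_{\omega i}$. It then acts on $X$ by $(\omega x)_{\omega i}=\omega x_i$.

\begin{lem}\label{fix}
Suppose that $\Omega$ permutes the factors of $X$.
\begin{enumerate}
\item[(a)] The map $\pr\colon X^\Omega\to X_o^{\Omega_o}$ is bijective.
\item[(b)] A normal subgroup $N$ of $\Omega$ has a fixed point in $X$ if and only if $N\cap\Omega_o$ has one in $X_o$.
\end{enumerate}
\end{lem}

\begin{proof}
The inverse in (a) sends $y$ to the point whose coordinate at $\omega o$ is $\omega y$. Applying (a) to each $N$-orbit in $I$, we see that $X^N$ is a product of sets $X_i^{N\cap\Omega_i}$, one for each orbit. Since $N$ is normal, any $\omega$ with $\omega o=i$ maps $X_o^{N\cap\Omega_o}$ bijectively onto $X_i^{N\cap\Omega_i}$. This gives (b).
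\end{proof}

\textsc{The Shapiro map.}
Let $\Omega$ be $W'_F$ or the $L$-group of an $F$-group. It acts on $I$ and on $M^\vee$ through $W_F$. Homomorphisms to $L$-groups are understood to be continuous and compatible with the maps to the Weil group. Such a homomorphism $\phi$ is determined by its first coordinate, a cocycle $a_\phi$. For $\phi\colon\Omega\to{}^LM$ put
\[
\Sh\phi=\pr\circ\,\phi|_{\Omega_o}\colon\Omega_o\to{}^LG .
\]

We recall why every homomorphism $\Omega_o\to{}^LG$, with cocycle $b$ say, has this form. Choose $t_i\in W_F$ with $t_io=i$ and $t_o=1$, and set
\begin{equation}\label{lift}
a_\phi(\omega)_i=t_i\bigl(b(t_i^{-1}\omega\, t_{\omega^{-1}i})\bigr).
\end{equation}
This is a cocycle because $t_i^{-1}\omega\omega't_k=(t_i^{-1}\omega t_j)(t_j^{-1}\omega't_k)$, and its coordinate at $o$ restricts to $b$ on $\Omega_o$.

Given $\phi,\phi'\colon\Omega\to{}^LM$, the action $\omega\cdot m=\phi'(\omega)\,m\,\phi(\omega)^{-1}$ permutes the factors of $M^\vee$. By Lemma~\ref{fix}(a), the elements conjugating $\phi$ to $\phi'$ project bijectively onto those conjugating $\Sh\phi$ to $\Sh\phi'$. Write $\rZ_\phi$ for the centralizer of the image of $\phi$ in the dual group. Taking $\phi'=\phi$, and applying the lemma also to the centre, we obtain isomorphisms
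\begin{equation}\label{cent}
\pr\colon \rZ_\phi\xrightarrow{\ \sim\ }\rZ_{\Sh\phi},\qquad
\pr\colon \rZ(M^\vee)^{W_F}\xrightarrow{\ \sim\ }\rZ(G^\vee)^{W_E}.
\end{equation}

\textsc{Depth.}
As in \cite[\S2]{AP}, the depth of $\phi\in\Phi(H,K)$ is the infimum of the $r\ge0$ such that the class of $a_\phi|_{W_K}$ comes from $\rH^1(W_K/W_K^{r+},(H^\vee)^{W_K^{r+}})$. Here $W_K^r$ is the ramification filtration in the upper numbering, and $W_K^{r+}$ is the closure of $\bigcup_{s>r}W_K^s$.

\begin{thm}\label{depsh}
For $\phi\in\Phi(M,F)$ we have $\dep(\phi)=\varphi_{E/F}(\dep(\Sh\phi))$.
\end{thm}

\begin{proof}
For a parameter $\phi$ of $H$, let $X_\phi$ be the set $H^\vee$ with the action $w\cdot x=a_\phi(w)\,w(x)$ of $W_K$. A normal subgroup $N$ fixes $x$ exactly when the cohomologous cocycle $w\mapsto x^{-1}a_\phi(w)\,w(x)$ is trivial on $N$. A cocycle is trivial on $N$ exactly when it factors through $W_K/N$ and takes values in $(H^\vee)^N$. Since $W_K^s\subset W_K^{r+}\subset W_K^r$ for $s>r$, it follows that
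\[
\dep(\phi)=\inf\{r>0 : W_K^r\text{ has a fixed point in }X_\phi\}.
\]

Now take $H=M$. Then $W_F$ permutes the factors of $X_\phi$, and the factor at $o$ is $X_{\Sh\phi}$. By Lemma~\ref{fix}(b), $W_F^r$ has a fixed point in $X_\phi$ if and only if $W_F^r\cap W_E$ has one in $X_{\Sh\phi}$. It remains to see that $W_F^r\cap W_E=W_E^{\psi_{E/F}(r)}$. The lower numbering passes to subgroups, so for every finite Galois $L/F$ containing $E$ we have
\[
\Gal(L/F)^r\cap\Gal(L/E)=\Gal(L/E)_{\psi_{L/F}(r)}=\Gal(L/E)^{\psi_{E/F}(r)}.
\]
Now pass to the limit over $L$.
\end{proof}

\section{The enhanced correspondence under Weil restriction}\label{sec:LLC}

We take the requirements of \cite[\S3]{AP} one at a time, and show that each holds for $M$ exactly when it holds for $G$.

Two standard facts from class field theory will be used. Let $T$ be an $E$-torus and $T'=\Res T$. On cohomology, $\Sh$ again means restriction followed by $\pr$. The Tate--Nakayama and Langlands pairings satisfy
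\begin{align}
\langle c,s\rangle_F&=\langle\Sh c,\pr s\rangle_E &&(c\in\rH^1(F,T'),\ s\in (T'^\vee)^{\Gamma_F}),\label{TN}\\
\langle a,t\rangle_F&=\langle\Sh a,t\rangle_E &&(a\in\rH^1(W_F,T'^\vee),\ t\in T(E)).\label{La}
\end{align}
The first follows from the projection formula for cup products, since corestriction preserves the invariant of a Brauer class. The second holds because the Langlands pairing is the only functorial one that is given on induced tori by Shapiro's lemma and reciprocity \cite[7.5]{Yu}.

\medskip
\textsc{Borel's desiderata.}
An LLC for $(H,K)$ is a map $\lambda_H\colon\Pi(H,K)\to\Phi(H,K)$, with finite non-empty fibres $\Pi_\phi$, which has the following properties \cite[\S10]{Bor}.
\begin{enumerate}
\item[(B1)] The members of $\Pi_\phi$ have the central character $\chi_\phi$ attached to $\phi$.
\item[(B2)] If $a\in\rH^1(W_K,\rZ(H^\vee))$ gives the character $\chi_a$ of $H(K)$, then $\Pi_{a\phi}=\chi_a\otimes\Pi_\phi$.
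\item[(B3)] A member of $\Pi_\phi$ is square-integrable modulo the centre if and only if $\phi$ is discrete, that is, $\rZ_\phi/\rZ(H^\vee)^{W_K}$ is finite. It is tempered if and only if $\phi$ is bounded, that is, $a_\phi(W_K)$ is relatively compact.
\item[(B4)] If $j\colon H'\to H$ has abelian kernel and cokernel, and $\pi\in\Pi_\phi$, then $\pi\circ j$ is a finite direct sum of members of $\Pi_{{}^Lj\circ\phi}$.
\end{enumerate}
Property (B4) has a meaning only when a correspondence for $H'$ is given too. If it is imposed on $G$ for $j\colon G'\to G$ and $\lambda_{G'}$, then it is imposed on $M$ for $\Res j$ and the transported map $\lambda_{\Res G'}$.

\begin{lem}\label{borel}
The map $\lambda_M$ is an LLC if and only if $\lambda_G$ is.
\end{lem}

\begin{proof}
The fibres correspond under $\iota^*$. To define $\chi_\phi$, one embeds $H$ in a group with the same derived group whose centre is a torus, lifts $\phi$, and uses the Langlands pairing for that torus. To define $\chi_a$, one uses the pairing for the cocentre of a $z$-extension \cite[10.1, 10.2]{Bor}. The Weil restrictions of such auxiliary groups for $G$ serve for $M$. So \eqref{La} gives $\chi_\phi=\chi_{\Sh\phi}$ and $\chi_a=\chi_{\Sh a}$, which settles (B1) and (B2).

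Square-integrability and temperedness depend only on the topological group. Discreteness is preserved by \eqref{cent}. So is boundedness, since $\phi$ is conjugate to the lift \eqref{lift} of $\Sh\phi$. This settles (B3). For (B4), note that $\Res j$ equals $j$ on rational points, and that $\Sh({}^L(\Res j)\circ\phi)={}^Lj\circ\Sh\phi$.
\end{proof}

\textsc{Enhancements.}
Let $H^\vee_\simc$ be the simply connected cover of the adjoint group of $H^\vee$. View $\rZ_\phi/\rZ(H^\vee)^{W_K}$ as a subgroup of that adjoint group. Let $\sR_\phi$ be its component group, and let $\sS_\phi$ be the component group of its preimage in $H^\vee_\simc$.

As an inner form of a quasi-split group, $H$ determines a character of $\rZ(H^\vee_\simc)^{W_K}$, by applying the Tate--Nakayama pairing to a maximal torus from which its class comes \cite[\S1]{Kot}. One fixes an extension $\zeta_H$ of this character to $\rZ(H^\vee_\simc)$, trivial if $H$ is quasi-split. Let $\mathrm{Irr}(\sS_\phi,\zeta_H)$ be the set of irreducible representations of $\sS_\phi$ on which $\rZ(H^\vee_\simc)$ acts by $\zeta_H$. For quasi-split $H$ this is $\mathrm{Irr}(\sR_\phi)$. The set $\Phi^\enh(H,K)$ consists of the conjugacy classes of pairs $(\phi,\rho)$ with $\rho\in\mathrm{Irr}(\sS_\phi,\zeta_H)$. By \eqref{TN} we may take $\zeta_M=\zeta_G\circ\pr$, and we do so.

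Let $C_\phi$ be the connected centralizer of $\phi(W_K)$ in $H^\vee_\simc$, and let $u_\phi\in C_\phi$ be the unipotent element given by $\phi|_{\mathrm{SL}_2}$. The pair $(\phi,\rho)$ is \emph{cuspidal} if $\phi$ is discrete and the pull-back of $\rho$ to $\pi_0(\rZ_{C_\phi}(u_\phi))$ is a sum of representations that are cuspidal in Lusztig's sense \cite[Definition 6.9]{AMS}.

\begin{lem}\label{enh}
The rule $(\phi,\rho\circ\pr)\mapsto(\Sh\phi,\rho)$ defines a bijection $\Sh^\enh\colon\Phi^\enh(M,F)\to\Phi^\enh(G,E)$, under which cuspidal pairs correspond. Moreover, $\pr$ identifies $\sR_\phi$ with $\sR_{\Sh\phi}$.
\end{lem}

\begin{proof}
By \eqref{cent}, $\pr$ identifies the two subgroups of the adjoint groups, and hence $\sR_\phi$ with $\sR_{\Sh\phi}$. On their preimages it is therefore surjective, with kernel $D=\rZ(M^\vee_\simc)\cap\ker\pr$. So $\sS_{\Sh\phi}$ is the quotient of $\sS_\phi$ by the image of $D$. As $\zeta_M$ is trivial on $D$, inflation is a bijection $\mathrm{Irr}(\sS_{\Sh\phi},\zeta_G)\to\mathrm{Irr}(\sS_\phi,\zeta_M)$. These sets are the fibres of $\Phi^\enh\to\Phi$, because $\rZ_\phi$ acts on $\sS_\phi$ by inner automorphisms.

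By Lemma~\ref{fix}(a), $\pr\colon C_\phi\to C_{\Sh\phi}$ is an isomorphism. It takes $u_\phi$ to $u_{\Sh\phi}$ and matches the pull-backs of $\rho\circ\pr$ and $\rho$. So cuspidal pairs correspond.
\end{proof}

\textsc{Whittaker data.}
Fix a non-trivial additive character $\Lambda_F$ of $F$, and put $\Lambda_E=\Lambda_F\circ\tr_{E/F}$. A $K$-pinning of $H$ with Borel subgroup $B=TU$ gives the generic character $\theta(u)=\Lambda_K(\sum_\alpha u_\alpha)$ of $U(K)$, where the $u_\alpha$ are the coordinates of $u$ along the absolute simple roots. Every Whittaker datum $(B,\theta)$ arises in this way.

By Lemma~\ref{fix}(a), the $F$-pinnings of $M$ project bijectively onto the $E$-pinnings of $G$. The sum $\sum_\alpha u_\alpha$ for $M$ is the trace of the sum for $G$, so corresponding pinnings give the same $\theta$. Thus $M$ is quasi-split if and only if $G$ is, and
\begin{equation}\label{whit}
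\fw=(B,\theta)\longmapsto\fw'=(\Res B,\theta)
\end{equation}
is a bijection between Whittaker data. Clearly $\pi$ is $\fw'$-generic if and only if $\iota^*\pi$ is $\fw$-generic.

\medskip
\textsc{Formal degrees.}
Give $K$ the self-dual measure for $\Lambda_K$. The split model of $H_{K^\sep}$ over $\mathbb Z$ provides an invariant form $\omega_H$ of top degree, unique up to sign, and hence a Haar measure $|\omega_H|_K$ on $H(K)$. Let $A_H$ be the maximal split central torus. Formal degrees are taken for the quotient measure on $H(K)/A_H(K)$. The map $\rZ(H^\vee)^{W_K}\to A_H^\vee$ is surjective with finite kernel; let $z_H$ be the order of this kernel.

For $\pi$ square-integrable modulo the centre, with enhanced parameter $(\phi,\rho)$, the conjecture of Hiraga, Ichino and Ikeda \cite{HII} reads
\begin{equation}\label{HII}
\fdeg(\pi)=\frac{\dim\rho}{z_H\,|\sR_\phi|}\,\bigl|\gamma(0,\Ad\circ\phi,\Lambda_K)\bigr| ,
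\end{equation}
where $\Ad$ acts on $\Lie (H/A_H)^\vee$. For discrete $\phi$ the denominator is the order of the centralizer of $\phi$ in $(H/A_H)^\vee$, which is how it is written in \cite{HII,FOS}. (The display in \cite{AP} abbreviates this formula: it omits the absolute value and leaves the measure, which can absorb $z_H$, implicit.) Replacing $\Lambda_K(x)$ by $\Lambda_K(bx)$ multiplies both sides by $|b|_K^{-\dim(H/A_H)/2}$. So we are free to use $\Lambda_F$ and $\Lambda_E$ as chosen above.

\begin{prop}\label{fdeg}
Formula \eqref{HII} holds for $\pi$ and $(\phi,\rho)$ if and only if it holds for $\iota^*\pi$ and $\Sh^\enh(\phi,\rho)$.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_n$ be an $E$-basis of $\Lie G$, and let $b_1,\dots,b_d$ be an $F$-basis of $E$. Up to sign, $\omega_M$ is the exterior product of the $d$ conjugates of $\omega_G$. Hence
\[
\bigl|\omega_M\bigl((b_jx_l)_{j,l}\bigr)\bigr|_F=\bigl|\det(\tr b_jb_{j'})\bigr|_F^{n/2}\;|\omega_G(x_1,\dots,x_n)|_E .
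\]
The self-dual measure on $E=\bigoplus Fb_j$ is $|\det(\tr b_jb_{j'})|_F^{1/2}$ times the product measure. So the Haar measures on $M(F)$ and $G(E)$ agree.

With $k=\dim A_G$, we have $A_M(F)=(F^\times)^k\subset(E^\times)^k=A_G(E)$. Therefore
\[
\fdeg(\pi)=c^{-k}\fdeg(\iota^*\pi),\qquad c=\vol(E^\times/F^\times)=e\,\vol(\fo_E^\times)/\vol(\fo_F^\times).
\]

We turn to the right side of \eqref{HII}. The dual of $A_M\to\Res A_G$ multiplies the $d$ coordinates together, so on $W_F$-invariants it is the $d$-th power of $\pr$. By \eqref{cent}, $z_M=d^kz_G$.

The representation $\Lie M^\vee$ of $W'_F$ is induced from the representation $\Lie G^\vee$ of $W'_E$. Since $\Lambda_E=\Lambda_F\circ\tr$, their $\gamma$-factors agree up to a constant of modulus one \cite[\S3]{Tate}. Each of them is the sum of the corresponding $\Ad$ and $k$ trivial characters. With $q_K$ the order of the residue field, we have
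\[
\gamma(s,1,\Lambda_K)=\vol(\fo_K)^{2s-1}\,\frac{1-q_K^{-s}}{1-q_K^{s-1}}\sim\frac{s\log q_K}{\vol(\fo_K^\times)}\qquad(s\to0).
\]
Thus $\gamma(s,1,\Lambda_E)/\gamma(s,1,\Lambda_F)\to d/c$, and
\[
|\gamma(0,\Ad\circ\phi,\Lambda_F)|=(d/c)^k\,|\gamma(0,\Ad\circ\Sh\phi,\Lambda_E)| .
\]
By Lemma~\ref{enh}, $\dim\rho/|\sR_\phi|$ is unchanged. So both sides of \eqref{HII} are multiplied by $c^{-k}$ in passing from $G$ to $M$.
\end{proof}

\textsc{Endoscopy.}
As in \cite{AP}, this part concerns quasi-split groups in characteristic zero. An \emph{extended endoscopic triple} $\fe=(H_\fe,s,\eta)$ for $H$ consists of a quasi-split group $H_\fe$, a semisimple $s\in H^\vee$, and an $L$-homomorphism $\eta\colon{}^LH_\fe\to{}^LH$. One requires that $s\in\rZ_\eta$, and that $\eta$ map $H_\fe^\vee$ isomorphically onto $\rZ_{H^\vee}(s)^\circ$ \cite{Kal1}. We call a triple $\fe=(G_\fe,s,\eta)$ for $G$ and a triple $\fe'=(M_\fe,s',\eta')$ for $M$ \emph{matched} if
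\[
M_\fe=\Res G_\fe,\qquad \pr s'=s,\qquad \Sh\eta'=\eta\circ\pr .
\]
In that case it is immediate that
\begin{equation}\label{square}
\Sh(\eta'\circ\phi)=\eta\circ\Sh\phi\qquad(\phi\in\Phi(M_\fe,F)).
\end{equation}

\begin{lem}\label{triples}
Every triple for either of $G$, $M$ is matched with a triple for the other.
\end{lem}

\begin{proof}
Given $\fe$, put $M_\fe=\Res G_\fe$ and $\Omega={}^LM_\fe$. Lift $\eta\circ\pr$ to $\eta'$ by \eqref{lift}, and lift $s$ to $s'\in\rZ_{\eta'}$ by \eqref{cent}. Formula \eqref{lift} gives $a_{\eta'}(t_i)_i=1$, so $s'_i=t_i(s)$. It also shows that $\eta'|_{M_\fe^\vee}$ is the product of the maps $t_i\circ\eta\circ t_i^{-1}$. Hence $s'$ is semisimple, and $\eta'$ maps $M_\fe^\vee$ isomorphically onto $\rZ_{M^\vee}(s')^\circ$.

Given $\fe'$, use $\eta'$ to identify $M_\fe^\vee$ with $\prod_i\rZ_{G_i^\vee}(s'_i)^\circ$. The group $W_F$ permutes these factors. Let $G_\fe$ be the quasi-split $E$-group dual to the factor at $o$. A quasi-split group is determined by its based root datum with Galois action, so $M_\fe=\Res G_\fe$. The map $\Sh\eta'$ kills the other factors, so it has the form $\eta\circ\pr$. Take $\fe=(G_\fe,\pr s',\eta)$.
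\end{proof}

Let $\Delta[\fw,\fe]$ be the transfer factor of \cite[\S3]{LS}, with the Whittaker normalization of \cite[\S5.3]{KS}. A test function $f_\fe$ on $H_\fe(K)$ is a \emph{transfer} of a test function $f$ on $H(K)$ if its strongly regular stable orbital integrals are $\mathrm{SO}_\gamma(f_\fe)=\sum_\delta\Delta[\fw,\fe](\gamma,\delta)\,\mathrm O_\delta(f)$.

\begin{prop}\label{transfer}
If $\fe$ and $\fe'$ are matched, then $\Delta[\fw',\fe']=\Delta[\fw,\fe]$. Consequently, with the same Haar measures on both sides, the notion of transfer is the same for $M$ and for $G$.
\end{prop}

\begin{proof}
The coordinates of an $F$-point of $M$ or $M_\fe$ are the Galois conjugates of its projection. So strong regularity, stable conjugacy, and the property that $\gamma$ is an image of $\delta$, mean the same over $F$ and over $E$. It remains to compare the two factors when $\gamma$ is an image of $\delta$, as both vanish otherwise.

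The factor is the product of terms $\epsilon$, $\Delta_{\rm I}$, $\Delta_{\rm II}$, $\Delta_{\rm III_1}$, $\Delta_{\rm III_2}$, $\Delta_{\rm IV}$. We compare them one by one, so conventions that invert some of them are also covered.

Let $T$ be the centralizer of $\delta$ in $G$. Identify it with the centralizer of $\gamma$ in $G_\fe$ by the admissible isomorphism that takes $\gamma$ to $\delta$. The torus $T'=\Res T$ plays the same role for $M$. With these choices $\Delta_{\rm III_1}=1$ on both sides.

The root system of $T'$ is $R'=\bigsqcup_iR_i$, where $R_o=R$ is that of $T$. Each $\Gamma_F$-orbit in $R'$ meets $R$ in one $\Gamma_E$-orbit. For $\alpha\in R$, the stabilizers of $\alpha$ and of $\{\pm\alpha\}$ in $\Gamma_F$ lie in $\Gamma_E$. So $a$-data and $\chi$-data for $R'$ restrict to such data for $R$. We make all auxiliary choices for $M$, using $\Lambda_F$ and a pinning that gives $\fw'$, and we use their restrictions or projections for $G$. By \eqref{whit}, the projected pinning and $\Lambda_E$ give $\fw$.

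\emph{The term $\epsilon$.} This is the root number of a virtual representation of degree zero, the difference of the complexified character groups of the minimal Levi subgroups of $H$ and $H_\fe$. The representation for $M$ is induced from the one for $G$, and root numbers are inductive in degree zero \cite[\S3]{Tate}.

\emph{The terms $\Delta_{\rm II}$ and $\Delta_{\rm IV}$.} The first is the product of $\chi_\alpha((\alpha(\delta)-1)/a_\alpha)$ over representatives of the Galois orbits of roots outside $H_\fe$. We may take the same representatives, in $R$, on both sides. The second is the product of $|\alpha(\delta)-1|_K^{1/2}$ over all roots outside $H_\fe$. The $d$ sets $R_i$ contribute equally, and $|\cdot|_F^d=|\cdot|_E$.

\emph{The term $\Delta_{\rm I}$.} This is the Tate--Nakayama pairing of $s$ with the cocycle \cite[(2.3)]{LS}
\[
\sigma\longmapsto h\cdot\prod_{\alpha>0,\ \sigma^{-1}\alpha<0}\alpha^\vee(a_\alpha)\cdot n(\sigma)\cdot\sigma(h)^{-1},
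\]
formed in the simply connected cover of the derived group. Here $h$ conjugates the pinned torus to the given one and is used to identify their roots, and $n(\sigma)$ is the Tits lift of the Weyl element given by $h^{-1}\sigma(h)$. Tits lifts are computed factor by factor, and $\pr$ kills $\alpha^\vee$ for $\alpha\notin R$. So on $\Gamma_E$ the cocycle for $M$ projects to the cocycle for $G$. Now apply \eqref{TN}.

\emph{The term $\Delta_{\rm III_2}$.} The $\chi$-data give embeddings $\xi$ and $\xi_\fe$ of the $L$-group of the torus into ${}^LH$ and ${}^LH_\fe$. The term is $\langle\mathbf a,\delta\rangle$, where $\eta\circ\xi_\fe=\mathbf a\cdot\xi$. In view of \eqref{La} and $\Sh\eta'=\eta\circ\pr$, it suffices to show that on $W_E$ the embeddings for $M$ and $M_\fe$ project to those for $G$ and $G_\fe$. The two cases are alike, and we treat $\xi$.

By \cite[(2.4)--(2.6)]{LS}, we have $\xi(w)=\varsigma(w)\,r(w)\,n(w)\rtimes w$, where $n(w)$ is the Tits lift in the dual group and
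\[
r(w)=\prod_\alpha\prod_j\,(w_j^{-1}\alpha)\bigl(\chi_\alpha(v_\alpha(w_jww_{j'}^{-1}))\bigr).
\]
Here roots are viewed as cocharacters of the dual torus, and $\alpha$ runs over representatives of the orbits of $\Gamma_K\times\{\pm1\}$. With $W_\alpha\subset W_{\pm\alpha}$ the stabilizers of $\alpha$ and $\{\pm\alpha\}$, the $w_j$ represent $W_{\pm\alpha}\backslash W_K$, and $w_{j'}$ represents the coset of $w_jw$. The map $v_\alpha\colon W_{\pm\alpha}\to W_\alpha$ depends only on coset representatives for this pair of groups.

For $M$, choose each $\alpha$ in $R$. Then $\pr$ kills the factor indexed by $j$ unless $w_j\in W_E$, and these $w_j$ represent $W_{\pm\alpha}\backslash W_E$. So for $w\in W_E$ the surviving factors are exactly those of $r(w)$ for $G$.

Finally, $\varsigma(w)$ is a product of elements $\beta(-1)$. Whether a root $\beta$ occurs depends only on the values at $\beta$ and $w^{-1}\beta$ of two sign functions. One of these is $+1$ exactly on the positive roots, and the other exactly on the roots $w_j^{-1}\alpha$. Both restrict on $R$ to the functions used for $G$. So $\varsigma(w)$ and $n(w)$ also project to their counterparts for $G$.
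\end{proof}

\textsc{The main theorem.}
We can now state the definition of \cite[\S3]{AP}. For quasi-split $H$ and $x\in\sR_\phi$, put $\Theta_\phi^x=\sum_{\pi\in\Pi_\phi}\tr\rho_\pi(x)\,\Theta_\pi$, where $\Theta_\pi$ is the distribution character.

\begin{defn}\label{def}
A bijection $\Pi(H,K)\to\Phi^\enh(H,K)$, $\pi\mapsto(\phi_\pi,\rho_\pi)$, is an \emph{enhanced LLC} if $\pi\mapsto\phi_\pi$ is an LLC and the following hold.
\begin{enumerate}
\item Formula \eqref{HII} holds whenever $\pi$ is square-integrable modulo the centre.
\item For each Whittaker datum and each bounded $\phi$, exactly one member of $\Pi_\phi$ is generic.
\item The supercuspidal representations correspond to the cuspidal pairs.
\item For each $\phi$, the map $\pi\mapsto\rho_\pi$ is a bijection $\Pi_\phi\to\mathrm{Irr}(\sS_\phi,\zeta_H)$.
\item Suppose that $H$ is quasi-split, with a fixed Whittaker datum $\fw$. For each triple $(H_\fe,s,\eta)$ there are a bijection $\lambda^\enh_{H_\fe}$ satisfying (1)--(4) and a Whittaker datum $\fw_\fe$ such that, for every bounded $\phi\in\Phi(H_\fe,K)$:
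\begin{enumerate}
\item the $\fw_\fe$-generic member of $\Pi_\phi$ has trivial enhancement;
\item $\Theta^1_\phi(f_\fe)=\Theta^{\bar s}_{\eta\circ\phi}(f)$ whenever $f_\fe$ is a transfer of $f$, where $\bar s$ is the image of $s$ in $\sR_{\eta\circ\phi}$.
\end{enumerate}
\end{enumerate}
\end{defn}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Lemma~\ref{borel} deals with the underlying LLC. Condition (1) is equivalent for $G$ and $M$ by Proposition~\ref{fdeg}, and condition (2) by \eqref{whit}. Conditions (3) and (4) are equivalent by Lemma~\ref{enh}, since supercuspidality depends only on the topological group.

For (5), fix $\fw$ for $G$ and $\fw'$ for $M$. By Lemma~\ref{triples} it is enough to compare matched triples. The bijections $\lambda^\enh_{G_\fe}$ and $\lambda^\enh_{M_\fe}$ determine each other, and so do the Whittaker data of $G_\fe$ and $M_\fe$. By the previous paragraph applied to $G_\fe$, this respects (1)--(4). It respects (a), because generic members correspond and trivial enhancements correspond. The definition of $\Sh^\enh$ gives $\Theta_\phi^x=\Theta_{\Sh\phi}^{\pr x}$, both for $M$ and for $M_\fe$. By \eqref{square} and Proposition~\ref{transfer}, the identities (b) for $M$ and for $G$ are therefore the same identities, imposed on the same pairs of functions.

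(ii) Theorem~\ref{depsh} and Proposition~\ref{MP} below give
\[
\dep(\lambda_M(\pi))=\varphi_{E/F}\bigl(\dep(\lambda_G(\iota^*\pi))\bigr)
=\varphi_{E/F}\bigl(\kappa_\pi\dep(\iota^*\pi)\bigr)
=\varphi_{E/F}\bigl(\kappa_\pi\, e\dep(\pi)\bigr).\qedhere
\]
\end{proof}

The case $\kappa_\pi=1$ gives the consequences recorded in \cite[Theorem 1.2]{AP}.

\begin{cor}
Suppose that $E/F$ is Galois and that $\lambda_G$ preserves depth. Then $\dep(\lambda_M(\pi))-\dep(\pi)$ is non-negative and bounded independently of $\pi$. It vanishes exactly when $E/F$ is tame or $\dep(\pi)=0$.
\end{cor}

\begin{proof}
With $r=\dep(\pi)$, the difference is $\varphi_{E/F}(er)-r=\frac1e\int_0^{er}(|\Gal(E/F)_t|-1)\,dt$. The integrand is non-increasing and vanishes for large $t$. For $0<t\le1$ the group $\Gal(E/F)_t$ is the wild inertia group.
\end{proof}

\appendix
\section{Moy--Prasad subgroups under Weil restriction}

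The depth of $\pi\in\Pi(H,K)$ is the least $r\ge0$ such that $\bigcup_{s>r}H(K)_{x,s}$ fixes a non-zero vector, for some $x$ in the reduced building $\sB(H,K)$. We recall the definition of the groups $H(K)_{x,r}$ from \cite{MP} and \cite[1.2, 1.4, 2.1]{Tits}. It depends on a valuation $v$ of $K$, and rescaling $v$ rescales the index $r$ by the same factor. Depth refers to the normalization $v(K^\times)=\mathbb Z$.

Let $\breve K$ be the completed maximal unramified extension of $K$, over which $H$ is quasi-split. Choose a maximal $\breve K$-split torus $S$ defined over $K$ \cite[5.1.12]{BT}. Its centralizer $T$ is a maximal torus. Let $N$ be the normalizer of $T$, and let $U_a$ be the root groups of $S$ over $\breve K$.

\begin{itemize}
\item The apartment $\sA$ is an affine space under $X_*(S)\otimes\mathbb R$ modulo the annihilator of the roots. It carries an affine action of $N(\breve K)$ with the natural linear part. An element $t\in T(\breve K)$ acts as translation by the vector on which each root $a$ takes the value $-v(\alpha(t))$, where $\alpha$ is any absolute root restricting to $a$. These properties determine $\sA$ up to a unique isomorphism.
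\item For $1\ne u\in U_a(\breve K)$, the unique element of $N(\breve K)\cap U_{-a}(\breve K)\,u\,U_{-a}(\breve K)$ acts on $\sA$ as a reflection. Let $\ell_{a,u}$ be the affine function with gradient $a$ that vanishes on its wall.
\item Let $T(\breve K)_0$ be the group of integral points of the connected N\'eron model. It has finite index in the group of bounded elements, those $t$ with $v(\chi(t))=0$ for all $\chi\in X^*(T)$. Let $T(\breve K)_r$ consist of the $t\in T(\breve K)_0$ with $v(\chi(t)-1)\ge r$ for all $\chi\in X^*(T)$.
\end{itemize}

For $x\in\sA$, the group $H(\breve K)_{x,r}$ is generated by $T(\breve K)_r$ and the elements $u$ with $\ell_{a,u}(x)\ge r$. The building over $\breve K$ is the quotient of $H(\breve K)\times\sA$ by the relations $(gn,x)\sim(g,nx)$ for $n\in N(\breve K)$ and $(gh,x)\sim(g,x)$ for $h\in H(\breve K)_{x,0}$. The filtrations extend to all its points by conjugation. Frobenius acts through its action on these data, and $\sB(H,K)$ and $H(K)_{x,r}$ are obtained by taking fixed points.

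The following statement is due to Fintzen \cite[Appendix A]{AP} for Galois $E/F$.

\begin{prop}\label{MP}
There is an identification $\sB(M,F)=\sB(G,E)$ under which $M(F)_{x,r}=G(E)_{x,er}$ for all $x$ and all $r\ge0$. Hence $\dep(\iota^*\pi)=e\cdot\dep(\pi)$.
\end{prop}

\begin{proof}
We use a single valuation $v$ on $F$ and all its extensions. The claim then becomes $M(F)_{x,r}=G(E)_{x,r}$. By transitivity of Weil restriction, we may assume that $E/F$ is unramified or totally ramified.

If $E/F$ is unramified, then $M=\prod_iG_i$ over $\breve F=\breve E$. The building and the filtration subgroups over $\breve F$ are products, and Frobenius permutes their factors. The claim is Lemma~\ref{fix}(a).

Let $E/F$ be totally ramified. Then $M(\breve F)=G(\breve E)$, with the same Frobenius. The inertia group $\mathcal I_F$ is transitive on $I$, with stabilizer $\mathcal I_E$. We show that all the data listed above are the same for $G$ and $M$.

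Choose $S$, $T$, $N$, $U_a$ for $G$, and put $T'=\Res T$. Its normalizer is $\Res N$. Since $T$ lies in a Borel subgroup over $\breve E$, the torus $T'$ lies in one over $\breve F$. So $T'$ is the centralizer of a maximal $\breve F$-split torus $S'$. By Lemma~\ref{fix}(a), $\pr$ identifies $X_*(S')=X_*(T')^{\mathcal I_F}$ with $X_*(T)^{\mathcal I_E}=X_*(S)$.

The absolute roots of $T'$ are the $\mathcal I_F$-conjugates of the characters $\alpha\circ\pr$, where $\alpha$ is a root of $T$. Conjugate roots agree on $S'$. Hence $S'$ and $S$ have the same roots $a$, and the root groups of $S'$ are the $\Res_{\breve E/\breve F}U_a$. The translation attached to $t\in T'(\breve F)=T(\breve E)$ can be computed with the roots $\alpha\circ\pr$, so it is the same for both groups. It follows that $\sA$ and the functions $\ell_{a,u}$ are the same.

The $\mathcal I_F$-conjugates of the characters $\chi\circ\pr$, for $\chi\in X^*(T)$, generate $X^*(T')$. So $T'(\breve F)$ and $T(\breve E)$ have the same group $T_b$ of bounded elements, and on $T_b$ the conditions $v(\chi(t)-1)\ge r$ define the same subgroup.

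It remains to compare $P=T(\breve E)_0$ and $P'=T'(\breve F)_0$. Both are Frobenius-stable subgroups of finite index in $T_b$. Let $\tau$ be a positive power of Frobenius that acts trivially on $T_b/P'$. Lang's theorem holds for the integral points of a smooth affine group scheme with connected fibres \cite[\S3]{Gre}, so every element of $P$ has the form $t^{-1}\tau(t)$ with $t\in P$. Such an element lies in $P'$. Thus $P\subset P'$, and by symmetry $P=P'$.

The buildings and filtrations over $\breve F$ and $\breve E$ therefore coincide, compatibly with Frobenius. Taking fixed points proves the claim.
\end{proof}

\end{document}
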